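\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphathm}{Theorem}
\renewcommand{\thealphathm}{\Alph{alphathm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\iI}{{}^\imath\I}
\newcommand{\g}{\mathfrak g}
\newcommand{\Yt}{{}^\imath\mathcal Y}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\bv}{\mathbf v}
\newcommand{\sy}{\mathsf y}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
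\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}

\begin{document}
\title[Shifted twisted Yangians of symmetrizable types]
{Shifted twisted Yangians of quasi-split symmetrizable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define shifted iYangians for every symmetrizable generalized Cartan matrix
with a diagram involution, and construct their iGKLO representations. This
settles the split types BCFG, left open by Lu, Wang and Weekes. Their parity
hypothesis is replaced by an explicit condition which is necessary and
sufficient for our difference operators to satisfy the Serre relations. In all
finite types we prove a PBW theorem and show that the iGKLO representations are
jointly faithful.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
Shifted Yangians act by explicit difference operators. These GKLO
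representations originate in \cite{GKLO}, and were developed in
\cite{KWWY,BFN,NW} in connection with affine Grassmannian slices and Coulomb
branches.

Lu, Wang and Weekes \cite{LWW} found the analogue for symmetric pairs, building
on the Drinfeld presentations of twisted Yangians in \cite{LWZ,LZ}. To a
quasi-split Satake diagram $(\I,\tau)$ of type ADE and an even spherical coweight
$\mu$ they attach a shifted iYangian $\Yt_\mu$, with a PBW basis. Their main
theorem gives an iGKLO homomorphism $\Phi^\la_\mu$ from $\Yt_\mu$ to a ring of
difference operators. It assumes a \emph{parity condition} on
$\la-\mu=\sum\bv_i\alpha_i^\vee$: two adjacent $\tau$-fixed nodes may not both
have $\bv_i$ odd. The split types BCFG are left open in \cite[\S3.3]{LWW},
because of the difficulty of their Serre relations.

We remove the restriction on the type altogether, and we find the exact condition
that replaces the parity condition.

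\subsection{Serre relations}
Let $(c_{ij})_{i,j\in\I}$ be a symmetrizable generalized Cartan matrix, with
symmetrizers $d_i$ and a diagram involution $\tau$. The quadratic relations among
the generators $H_i^{(r)},B_i^{(s)}$ have an evident extension to this setting.
The Serre relations do not, as they contain lower order terms depending on the
shift. We characterize these terms using the derivations
$\partial_p:B_i^{(s)}\mapsto B_i^{(s+p)}$ for $p=1,3$.

\begin{alphathm}[Theorem \ref{thm:serre}]\label{A}
For $c_{ij}<0$ there is a unique correction $S_{ij}$ of
$\ad(B_i^{(1)})^{1-c_{ij}}B_j^{(1)}$ by lower order terms which is annihilated by
the polynomial $\Theta$ in $\partial_1,\partial_3$ given in \eqref{Theta}. The
elements $S_{ij}$ are compatible with all shifts.
\end{alphathm}

We define $\Yt_\mu$ by imposing $\partial_1^sS_{ij}=0$ for $s\ge0$. This recovers
the algebras of \cite{LWW} in type ADE, and the unshifted twisted Yangians of all
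split finite types in the presentation of \cite{LWZ,Lu}; see
Proposition~\ref{prop:ident}.

\subsection{iGKLO representations}
In \S\ref{ssec:ring} we write down difference operators depending on one
polynomial $Z_i$ for each node. At a $\tau$-fixed node $i$ they include a term
without shifts, which is a multiple of $Z_i(0)\gamma_i$. Here $\gamma_i^2=1$, and
the $\gamma_i$ at adjacent nodes anticommute. Our main result is the following.

\begin{alphathm}[Theorem \ref{thm:main}]\label{B}
In every quasi-split symmetrizable type, the operators \eqref{Phi} define a
representation of $\Yt_\mu$ if and only if
\[
Z_j(0)\prod_{p=0}^{-c_{ij}}Z_i\big((\tfrac12c_{ij}+p)d_i\big)=0
\qquad\text{for all adjacent $\tau$-fixed nodes $i,j$.}
\]
\end{alphathm}

Corollary~\ref{cor:lambda} deduces homomorphisms $\Phi_\mu^\la$ in all types. In
simply-laced types and in type $G_2$, they exist for every dominant
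$\tau$-invariant $\la\ge\mu$ with a nonzero shift-free term at each
$\tau$-fixed node where $\bv_i$ is odd, whether or not the parity condition
holds. The proof never expands a Serre relation. Instead, the equation
$\Theta S_{ij}=0$ forces the image of $S_{ij}$ to be free of shifts, and
Theorem~\ref{A} determines how this image depends on the $Z_i$.

Besides \cite{LWW}, representations of this kind were constructed in type AI in
\cite{BPT} and for simply-laced quivers with involution in \cite{SSX,Wa}.
Simply-laced $q$-analogues appear in \cite{LP,LWWq}. The closest work outside
simply-laced types is that of Appel, Li, Prze\'zdziecki and Vlaar
\cite[\S9]{ALPV}, also in the $q$-setting. They extend a presentation and a
coaction due to M.~Lu and Pan to shifted iquantum loop algebras, and pull back
ordinary GKLO representations, in finite and affine types other than $A_1^{(1)}$
and $A_2^{(2)}$. Their shift-free terms come from scalar parameters, whose
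admissibility matches the parity condition. Theorem~\ref{B} concerns the rational
algebras, includes all affine and indefinite types, and goes past the parity
condition. Its proof uses neither a coaction nor a degeneration.

\subsection{PBW bases and faithfulness}

\begin{alphathm}[Theorems \ref{thm:pbw} and \ref{thm:faithful}]\label{C}
In every quasi-split finite type and for every even spherical $\mu$, the algebra
$\Yt_\mu$ has a PBW basis, the shift homomorphisms are injective, and
$\bigcap_\la\ker\Phi_\mu^\la=0$.
\end{alphathm}

In type ADE the first two assertions are proved in \cite{LWW}, by reduction to
unshifted twisted Yangians. We derive all three from Theorem~\ref{B} and the PBW
theorem for ordinary Yangians. We do not claim a PBW theorem outside finite type.

\subsection{Organization}
Section~\ref{sec:alg} defines the algebras and Section~\ref{sec:gklo} their
representations. Theorems~\ref{A} and~\ref{B} are proved together in
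Section~\ref{sec:proof}. Section~\ref{sec:pbw} proves Theorem~\ref{C} and compares
our algebras with the earlier ones.

\section{Shifted iYangians}\label{sec:alg}

\subsection{The quadratic relations}
Let $(c_{ij})_{i,j\in\I}$ be a generalized Cartan matrix, and let $d_i$ be
positive integers such that $a_{ij}=d_ic_{ij}$ is symmetric. Let $\tau$ be an
involution of $\I$ with $c_{\tau i,\tau j}=c_{ij}$ and $d_{\tau i}=d_i$. Write
$\I_0$ for its fixed set, choose a set $\I_1$ of representatives of the other
orbits, and put $\iI=\I_0\sqcup\I_1$.

A coweight $\mu$ enters only through the integers
$\mu_i=\langle\mu,\alpha_i\rangle$, and
$\langle\alpha_j^\vee,\alpha_i\rangle=c_{ji}$. Throughout, $\mu$ is \emph{even
spherical}, that is, $\mu_i=\mu_{\tau i}\in2\Z$. Rational functions of $u$ are
expanded at $u=\infty$, and $\Res$ denotes the coefficient of $u^{-1}$. We write
$\res_c$ for the residue at $u=c$, and $[A,B]_+=AB+BA$.

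\begin{dfn}
The algebra $\mc Q_\mu$ is generated by elements $b_i(f)$, linear in $f\in\C[x]$,
and by the coefficients of $H_i(u)=\sum_{r\ge-\mu_i}H_i^{(r)}u^{-r}$, for
$i\in\I$. The relations are
\begin{gather}
[H_i(u),H_j(v)]=0,\qquad H_{\tau i}(u)=H_i(-u),\label{hh}\\
b_j(f)H_i(u)=H_i(u)\,b_j\Big(\frac{(u-x-a_{ij}/2)(u+x+a_{\tau i,j}/2)}
{(u-x+a_{ij}/2)(u+x-a_{\tau i,j}/2)}\,f\Big),\label{hb}\\
[b_i(xf),b_j(g)]-[b_i(f),b_j(xg)]-\tfrac{a_{ij}}2[b_i(f),b_j(g)]_+
=-2\delta_{\tau i,j}\Res uf(u)g(-u)H_i(u),\label{bb}\\
[b_i(f),b_j(g)]=-\delta_{\tau i,j}\Res f(u)g(-u)H_i(u)
\qquad\text{if }c_{ij}=0.\label{bb0}
\end{gather}
\end{dfn}

For $d_i=1$ and $B_i^{(s)}=b_i(x^{s-1})$, these are the quadratic relations of
\cite{LWW}. The leading coefficient of $H_i(u)$ will be normalized later.

The relations have two evident kinds of symmetry. For odd $p>0$ there is a
derivation
\[
\partial_p:\quad b_i(f)\mapsto b_i(x^pf),\qquad H_i(u)\mapsto0 .
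\]
For any family $g=(g_i)_{i\in\I}$ of polynomials there is a homomorphism
$\mc Q_\mu\to\mc Q_{\mu'}$,
\[
\sigma_g:\quad b_i(f)\mapsto b_i(g_if),\qquad
H_i(u)\mapsto g_i(u)g_{\tau i}(-u)H_i(u),
\]
provided $\mu_i\ge\mu_i'+\deg g_i+\deg g_{\tau i}$. All these maps commute. After
extending scalars, the $g_i$ may have coefficients in any commutative
$\C$-algebra.

\subsection{Serre elements}\label{ssec:serre}
Fix $i,j$ with $m=-c_{ij}>0$, and put $d=d_i$. For even $n$, let $\mc P_n$ be the
algebra generated by the $b_i(f)$, the $b_j(f)$ and commuting elements
$H_i^{(r)}$ ($r\ge-n$). Its relations are \eqref{hb} and \eqref{bb} for the two
pairs $(i,i)$ and $(i,j)$, together with $H_i(u)=H_i(-u)$ if $\tau i=i$. It maps
to $\mc Q_\mu$ when $n\ge\mu_i$. The maps $\partial_p$ and $\sigma_g$ are defined
on the algebras $\mc P_n$ by the same formulas.

A \emph{monomial of type $(k,l)$} is a product, in any order, of $k$ factors
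$b_i(\cdot)$, $l$ factors $b_j(\cdot)$ and any number of the $H_i^{(r)}$. The
space $\mc L_n\subset\mc P_n$ of \emph{lower order terms} is the span of the
monomials whose type lies in
\[
\mc T=\begin{cases}
\{(m-1,1),(m-3,1),\dots\},&\text{if }\tau i=i,\\
\{(m,0)\},&\text{if }\tau i=j,\\
\varnothing,&\text{otherwise.}
\end{cases}
\]
These types arise from $(m+1,1)$ by deleting pairs of letters $i,\tau i$. Set
\begin{equation}\label{Theta}
\rho_p=(\tfrac m2-p)d,\qquad \sy=\frac{\partial_1}{m+2},\qquad
\Theta=\partial_3-\sy^3-\sum_{p=0}^m(\sy+\rho_p)^3 ,
\end{equation}
and write $D=\ad b_i(1)$ and $X=b_j(1)$.

\begin{thm}\label{thm:serre}
There is a unique $S_{ij}\in D^{m+1}X+\mc L_n$ with $\Theta S_{ij}=0$. Every
homomorphism $\sigma_g:\mc P_n\to\mc P_{n'}$ satisfies
\begin{equation}\label{natural}
\sigma_g(S_{ij})=g_j(\sy)\prod_{p=0}^m g_i(\sy+\rho_p)\,S_{ij}.
\end{equation}
\end{thm}

The proof is in \S\ref{ssec:exist}, where the correction is obtained by an exact
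division of polynomials. The case $g=(1,\dots,1)$ of \eqref{natural} shows that
the image of $S_{ij}$ in $\mc Q_\mu$ does not depend on $n$. In \S\ref{ssec:closed}
we derive the following closed formulas.

\begin{prop}\label{prop:closed}
Suppose $\tau i=i$.
\begin{enumerate}
\item If $n\le0$, then $S_{ij}=\prod_{p=0}^m\big(D-(m-2p)\omega\big)X$, where
$\omega^2=-dH_i^{(0)}$. In particular $S_{ij}=D^{m+1}X$ if $n<0$.
\item If $m=1$, then
$S_{ij}=D^2X+d\Res uH_i(u)\,b_j\big(\frac1{u^2-(x+d/2)^2}\big)$.
\item If $m=2$, extend $\langle f(x)g(y)\rangle=[b_i(f),b_j(g)]$ linearly. Then
\[
S_{ij}=D^3X+4d\Res uH_i(u)\Big\langle
\frac{u^2-d^2-xy}{(u^2-(x-d)^2)(u^2-(y+d)^2)}\Big\rangle .
\]
\end{enumerate}
\end{prop}

\begin{dfn}\label{def:Y}
The \emph{shifted iYangian} $\Yt_\mu$ is the quotient of $\mc Q_\mu$ by the
relations
\[
H_i^{(-\mu_i)}=1\quad(i\in\I),\qquad
\partial_1^sS_{ij}=0\quad(c_{ij}<0,\ s\ge0).
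\]
\end{dfn}

Let $\nu$ be antidominant with $\nu+\tau\nu$ even. Put $g_i=x^{-\nu_i}$ if $\nu_i$
is even, and $g_i=\sqrt{-1}\,x^{-\nu_i}$ otherwise. By \eqref{natural}, $\sigma_g$
descends to a \emph{shift homomorphism} $\Yt_\mu\to\Yt_{\mu+\nu+\tau\nu}$.

\subsection{PBW bases in finite type}
Suppose that $(c_{ij})$ is the Cartan matrix of a semisimple Lie algebra $\g$. For
each positive root $\beta$, choose $k_1,\dots,k_t$ such that the iterated bracket
of the corresponding Chevalley generators spans $\g_\beta$. Set
\[
B_\beta^{(s)}=[B_{k_1}^{(s)},[B_{k_2}^{(1)},\dots,
[B_{k_{t-1}}^{(1)},B_{k_t}^{(1)}]\dots]],\qquad s>0.
\]
Let $\mc H^\mu$ be the polynomial ring in the $H_i^{(r)}$ for $i\in\iI$ and
$r>-\mu_i$, with $r$ even if $i\in\I_0$.

\begin{thm}\label{thm:pbw}
In finite type, the ordered monomials in the $B_\beta^{(s)}$ form a basis of
$\Yt_\mu$ as a left $\mc H^\mu$-module. The shift homomorphisms are injective.
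\end{thm}

This is proved in \S\ref{ssec:pbwproof}.

\section{$\mathrm{i}$GKLO representations}\label{sec:gklo}

\subsection{Difference operators}\label{ssec:ring}
We return to arbitrary symmetrizable type. Choose $N\ge0$ and nodes
$i_1,\dots,i_N\in\iI$. Put
\[
R=\{\pm1,\dots,\pm N\},\qquad i_{-r}=\tau i_r,\qquad R_i=\{r\in R\mid i_r=i\}.
\]
Let $\mc D$ be the skew group ring of $\Z^N$ over $\C(w)=\C(w_1,\dots,w_N)$, in
which the generator $\eth_r$ shifts $w_r$ to $w_r+d_{i_r}$ and fixes the other
variables. Put $w_{-r}=-w_r$ and $\eth_{-r}=\eth_r^{-1}$. For $r\in R$ set
$x_r=w_r-d_{i_r}/2$, so that
\begin{equation}\label{shift}
\eth_r^{-1}x_r=(x_r-d_{i_r})\eth_r^{-1},\qquad
\eth_r^{-1}x_{-r}=-x_r\eth_r^{-1}.
\end{equation}

Let $\mc C$ be the twisted group algebra of $(\Z/2)^{\I_0}$ with generators
$\gamma_i$ and relations
\[
\gamma_i^2=1,\qquad \gamma_i\gamma_j=-\gamma_j\gamma_i\quad(c_{ij}<0),\qquad
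\gamma_i\gamma_j=\gamma_j\gamma_i\quad(c_{ij}=0).
\]
Fix a commutative $\C$-algebra $\Bbbk$ and put
$\mc A=\Bbbk\otimes\mc D\otimes\mc C$.

As for ordinary Yangians \cite{GKLO,NW}, we use the functions
\[
\Pi_{ji}(t)=\prod_{p=1}^{-c_{ji}}\Big(t+\big(\tfrac{1-c_{ji}}2-p\big)d_j\Big)
\quad(j\ne i),\qquad \Pi_{ii}(t)=\frac1{t^2-d_i^2/4}.
\]
For all $i,j$, the function $\Pi_{ji}=\Pi_{\tau j,\tau i}$ has degree $-c_{ji}$
and satisfies
\begin{equation}\label{Pi}
\Pi_{ji}(-t)=(-1)^{c_{ji}}\Pi_{ji}(t),\qquad
\frac{\Pi_{ji}(t+d_j/2)}{\Pi_{ji}(t-d_j/2)}=\frac{t-a_{ij}/2}{t+a_{ij}/2}.
\end{equation}

Put $\epsilon_i=1$ if $i\in\iI$ and $c_{i,\tau i}\neq0$, and $\epsilon_i=0$ for
all other $i\in\I$. Given polynomials $Z=(Z_i)_{i\in\I}$ in $\Bbbk[x]$, write
$\zeta_i=x^{-\epsilon_i}Z_i$. For $i\in\iI$ define
\[
h_i(u)=\zeta_i(u)\zeta_{\tau i}(-u)\prod_{s\in R}\Pi_{i_s,i}(u-w_s),\qquad
h_{\tau i}(u)=h_i(-u).
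\]
For $i\in\I_0$ this is consistent, since $h_i$ is even by \eqref{Pi}. For
$i\in\I$ and $r\in R_i$ define
\[
\chi_r=t_r\,\zeta_i(x_r)\,
\frac{\prod_{s<r,\ s\notin R_i}\Pi_{i_s,i}(x_r-w_s)}
{\prod_{s\in R_i\setminus\{r\}}(w_r-w_s)}\,\eth_r^{-1}.
\]
Here $t_r=1$ for $r<0$, while for $r>0$
\[
t_r=\frac{(-1)^{|R_i|-1+\sum_{s>r}c_{i_s,i}}}{d_i}\times
\begin{cases}1,&\text{if }i\in\I_0,\\
2x_r/(2x_r-a_{i,\tau i}/2),&\text{if }i\in\I_1.\end{cases}
\]
Finally put $\kappa_i=0$ for $i\notin\I_0$. For $i\in\I_0$, fix a square root and
put
\[
\kappa_i=\Big(\frac{(-1)^{1+\sum_{s>0}c_{i_s,i}}}{d_i}\Big)^{1/2}
Z_i(0)\,\gamma_i\prod_{s>0}\Pi_{i_s,i}(w_s).
\]

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $(\I,\tau)$ be of any quasi-split symmetrizable type. Suppose that
$h_i(u)=u^{\mu_i}+(\text{lower powers of }u)$ for all $i$. The assignment
\begin{equation}\label{Phi}
\Phi_Z:\quad H_i(u)\mapsto h_i(u),\qquad
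b_i(f)\mapsto\sum_{r\in R_i}f(x_r)\chi_r+f(0)\kappa_i
\end{equation}
defines a homomorphism $\Yt_\mu\to\mc A$ if and only if
\begin{equation}\label{wheel}
Z_j(0)\prod_{p=0}^{-c_{ij}}Z_i\big((\tfrac12c_{ij}+p)d_i\big)=0
\qquad\text{for all }i,j\in\I_0\text{ with }c_{ij}<0 .
\end{equation}
\end{thm}

The proof is completed in \S\ref{ssec:mainproof}.

\subsection{The homomorphisms $\Phi_\mu^\la$}
Let $\la=\mu+\sum_i\bv_i\alpha_i^\vee$ be dominant, with integers
$\bv_i=\bv_{\tau i}\ge0$. Call a node $i$ \emph{odd} if $i\in\I_0$ and $\bv_i$ is
odd. Put $\theta_i=1$ if $i$ is odd, and $\eta_i=1$ if $i$ has an odd neighbour;
otherwise these numbers are $0$. Choose $R$ with $|R_i|=\bv_i-\theta_i$. The
equality $\deg h_i=\mu_i$ then says that $\deg Z_i+\deg Z_{\tau i}$ equals
\[
\ell_i=\la_i-\sum_jc_{ji}\theta_j+\epsilon_i+\epsilon_{\tau i}.
\]
For $i\in\I_1$ we have $\ell_i\ge0$. For $i\in\I_0$, the number $\ell_i$ is even,
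since $\mu_i$ and $\sum_jc_{ji}|R_j|$ are. It is also at least
$2(1-\theta_i)+\eta_i$, so $k_i=\ell_i/2-1+\theta_i-\eta_i\ge0$.

Let $\Bbbk$ be the polynomial ring in variables $z_{i,s}$. Given $\xi_i\in\C$, set
\begin{align*}
Z_i&=(\sqrt{-1})^{\ell_i/2+1}\,x^{1-\theta_i}(x-\xi_i)^{\eta_i}
\prod_{s=1}^{k_i}(x-z_{i,s})&&(i\in\I_0),\\
Z_i&=\prod_{s=1}^{\ell_i}(x-z_{i,s}),\qquad Z_{\tau i}=1&&(i\in\I_1).
\end{align*}
Then each $h_i$ has leading term $u^{\mu_i}$.

\begin{cor}\label{cor:lambda}
Formula \eqref{Phi} defines a homomorphism $\Phi_\mu^\la:\Yt_\mu\to\mc A$ in each
of the following cases.
\begin{enumerate}
\item $\xi_i=(1-\theta_i)d_i/2$, with no assumption on $\la$. Here $\kappa_i\ne0$
exactly for the odd nodes with no odd neighbour, and the $\gamma_i$ may be
replaced by $1$.
\item $\xi_i=d_i/2$, provided $c_{ij}$ is odd for all adjacent odd nodes $i,j$.
This always holds in simply-laced types and in type $G_2$. Here $\kappa_i\neq0$
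for every odd node.
\end{enumerate}
Under the parity condition both cases apply, in any type, and they coincide.
\end{cor}

\begin{proof}
We check \eqref{wheel}. If $Z_j(0)\ne0$, then $j$ is odd and $\eta_i=1$. The
product in \eqref{wheel} contains $Z_i(0)$ if $c_{ij}$ is even, and $Z_i(d_i/2)$
if $c_{ij}$ is odd. Both vanish when $i$ is not odd. Suppose $i$ is odd. In case
(1) this forces $Z_j(0)=0$. In case (2), $c_{ij}$ is odd and $Z_i(d_i/2)=0$.
Finally, the $\gamma_i$ that occur in case (1) commute with one another.
\end{proof}

The images of these maps extend the truncated shifted iYangians of \cite{LWW} to
all types.

\begin{rem}
Assume type ADE and the parity condition. The series $h_i(u)$ of \cite{LWW} is
obtained by setting surplus variables $z_{i,s}$ to $0$, and one of them to
$\pm\frac14$ if $c_{i,\tau i}=-1$. The operators of \cite{LWW} distribute the
factors of the $\chi_r$ differently, but satisfy the identities of
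Lemma~\ref{lem:chi} as well. Matching the $\chi_r$ for $r>0$ therefore defines an
automorphism of the ring of difference operators over $\C(z,w)$. It identifies
the two homomorphisms, up to the signs of the square roots.
\end{rem}

\begin{rem}
The algebra $\mc C$ is needed in case (2): for adjacent $i,j\in\I_0$, the
shift-free part of \eqref{bb} reads $[\kappa_i,\kappa_j]_+=0$. As an example, take
a split simply-laced type, $N=0$ and $Z_i=x-\frac12$. Then $h_i=1-\frac1{4u^2}$
and $B_i^{(1)}\mapsto\pm\frac{\sqrt{-1}}2\gamma_i$. On the generators $B_i^{(1)}$
this is the generalized spin representation studied in \cite{HKL}.
\end{rem}

\begin{thm}\label{thm:faithful}
In finite type, the kernels of the homomorphisms $\Phi_\mu^\la$ for which all
$\bv_i$ are even have zero intersection.
\end{thm}

This is proved in \S\ref{ssec:pbwproof}.

\section{Proofs of the theorems on Serre elements and $\mathrm{i}$GKLO
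homomorphisms}\label{sec:proof}

We first check the quadratic relations. The resulting representations are then
used to construct the Serre elements, whose images are computed last.

\subsection{The relations \eqref{hh}--\eqref{bb0}}
This step follows the residue method of \cite{GKLO,BFN,LWW}. The polynomials $Z_i$
are arbitrary.

\begin{lem}\label{lem:chi}
Let $i,j\in\I$. For $r\in R_i$, and $s\in R_j$ with $s\neq\pm r$, we have
\begin{align}
(x_r-x_s-a_{ij}/2)\chi_r\chi_s&=(x_r-x_s+a_{ij}/2)\chi_s\chi_r,\label{ex1}\\
(x_r-a_{ij}/2)\chi_r\kappa_j&=(x_r+a_{ij}/2)\kappa_j\chi_r,\label{ex2}\\
(2x_r-a_{i,\tau i}/2)\chi_r\chi_{-r}&=-2\res_{x_r}uh_i(u),\qquad
d_i\kappa_i^2=\res_0uh_i(u).\label{con}
\end{align}
\end{lem}

\begin{proof}
For \eqref{ex1}, only the factors involving $w_r\pm w_s$ matter. Put $t=x_r-x_s$.
If $i=j$, the two factors $\pm(w_r-w_s)^{-1}$ contribute $(t+d_i)/(t-d_i)$ to the
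ratio of $\chi_r\chi_s$ to $\chi_s\chi_r$. If $i\ne j$, we may assume $s<r$ by
symmetry. The single factor $\Pi_{ji}(x_r-w_s)$ then contributes
$(t+a_{ij}/2)/(t-a_{ij}/2)$, by \eqref{Pi}.

Factors involving $w_r+w_s$ occur in both operators or in neither. If $j=\tau i$,
both equal $(w_r+w_s)^{-1}$. Otherwise they are $\Pi_{\tau j,i}(x_r+w_s)$ and
$\Pi_{\tau i,j}(x_s+w_r)$, and by \eqref{Pi} the relevant shift multiplies each
of them by $(x_r+x_s+a_{\tau i,j}/2)/(x_r+x_s-a_{\tau i,j}/2)$. In both cases they
cancel from the ratio. This proves \eqref{ex1}.

For $j\in\I_0$, the element $\kappa_j$ depends on $w_r$ through the factor
$\pm\Pi_{ij}(w_r)$. So \eqref{ex2} follows from \eqref{Pi}.

For \eqref{con}, let $r>0$ and put $d=d_i$, $a=a_{i,\tau i}$,
$\phi=\Pi_{\tau i,i}$. We can write
\[
h_i(u)=\frac{K(u)\,\phi(u+w_r)}{(u-x_r)(u-x_r-d)}
\]
with $K$ independent of $w_r$. The definition of $t_r$, with \eqref{shift} and
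\eqref{Pi}, gives $\chi_r\chi_{-r}=\psi(x_r)$, where
\[
\psi(x)=\frac{2xK(x)\,\phi(2x+d/2)}{d\,(2x-a/2)}
=\frac{2xK(x)\,\phi(2x-d/2)}{d\,(2x+a/2)} .
\]
The first expression gives \eqref{con} for $r$. Conjugating by $\chi_{-r}$ yields
$\chi_{-r}\chi_r=\psi(x_r+d)$, and $x_r+d=-x_{-r}$. The second expression now
gives
\begin{equation}\label{con2}
(2x_{-r}-a/2)\chi_{-r}\chi_r=-2\res_{-x_{-r}}uh_i(u)
=-2\res_{x_{-r}}uh_{\tau i}(u),
\end{equation}
which is \eqref{con} for $-r$. Hence \eqref{con} and \eqref{con2} hold for both
signs of $r$.

If $i\in\I_0$, then $\res_0uh_i=-Z_i(0)^2\prod_{s\in R}\Pi_{i_s,i}(-w_s)$, which
is $d_i\kappa_i^2$ by \eqref{Pi}. If $i\notin\I_0$, then $uh_i$ is regular at $0$.
\end{proof}

\begin{prop}\label{prop:quad}
If $\mu_i\ge\deg h_i$ for all $i$, then \eqref{Phi} defines a homomorphism
$\Phi_Z:\mc Q_\mu\to\mc A$.
\end{prop}

\begin{proof}
Relation \eqref{hh} is clear. For \eqref{hb}, let $s\in R_j$. The variable $w_s$
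enters $h_i(u)$ through $\Pi_{ji}(u-w_s)\Pi_{\tau j,i}(u+w_s)$. By \eqref{Pi},
conjugation by $\eth_s^{-1}$ multiplies this by the fraction in \eqref{hb} at
$x=x_s$. For $j\in\I_0$ that fraction equals $1$ at $x=0$, which accounts for
$\kappa_j$.

Expand the image of the left side of \eqref{bb}. The pairs $(\chi_r,\chi_s)$ with
$s\neq\pm r$ contribute zero by \eqref{ex1}. The pairs with exactly one $\kappa$
do so by \eqref{ex2}, the pairs $(\chi_r,\chi_r)$ by \eqref{shift}, and the pair
$(\kappa_i,\kappa_j)$ with $i\ne j$ by the relations of $\mc C$. Nothing remains
unless $j=\tau i$. In that case, with $F(u)=f(u)g(-u)$, what remains is
\[
\sum_{r\in R_i}\Big((2x_r-\tfrac{a_{ij}}2)F(x_r)\chi_r\chi_{-r}
+(2x_{-r}-\tfrac{a_{ij}}2)F(-x_{-r})\chi_{-r}\chi_r\Big)-2d_iF(0)\kappa_i^2 .
\]
The finite poles of $uh_i(u)$ are simple and lie among $0$ and the $x_r,-x_{-r}$
with $r\in R_i$. By \eqref{con} and \eqref{con2}, the sum equals
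$-2\Res uF(u)h_i(u)$.

If $c_{ij}=0$, all pairs commute except $(\chi_r,\chi_{-r})$ for $j=\tau i$. Then
$h_i$ is regular at $0$, $\chi_r\chi_{-r}=-\res_{x_r}h_i$ and
$\chi_{-r}\chi_r=\res_{-x_{-r}}h_i$. This gives \eqref{bb0}.
\end{proof}

\subsection{The homogeneous relations}\label{ssec:homog}
Let $\mc F$ be the tensor algebra on symbols $e_k(f)$, for $k\in\I$, linear in
$f\in\C[x]$. Grade it by $\deg e_k(f)=\alpha_k$, and write $E\mapsto E^\flat$ for
the substitution $e_k(f)\mapsto b_k(f)$.

For a word $\mathbf k=(k_1,\dots,k_t)$, extend
$e_{\mathbf k}(f_1(x_1)\cdots f_t(x_t))=e_{k_1}(f_1)\cdots e_{k_t}(f_t)$ linearly.
Here $x_p$ is an indeterminate, said to have colour $k_p$. Let $\Lambda_\beta$ be
the ring of polynomials in variables with colours given by $\beta$, symmetric in
each colour. It acts on $\mc F_\beta$ by
$F\cdot e_{\mathbf k}(P)=e_{\mathbf k}(FP)$. The shuffle map
\[
\Upsilon(e_{\mathbf k}(P))=\operatorname{Sym}\Big(P\prod_{p<q}
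\frac{x_p-x_q+a_{k_pk_q}/2}{x_p-x_q}\Big)
\]
is $\Lambda_\beta$-linear, where $\operatorname{Sym}$ sums over colour-preserving
permutations. It kills the ideal generated by the \emph{homogeneous relations},
by which we mean the left sides of \eqref{bb} and \eqref{bb0} with $e$ in place of
$b$. The next lemma is modelled on the shuffle description of GKLO homomorphisms
in \cite[Appendix B]{FT}.

\begin{lem}\label{lem:top}
Let $\Bbbk=\C$ and all $Z_k\neq0$. Let $r_1,\dots,r_t\in R$ have distinct absolute
values, and put $\beta=\sum_p\alpha_{i_{r_p}}$. Let $E\in\mc F_{\beta'}$, with
$\beta'$ of height at most $t$. The coefficient of
$\eth_{r_1}^{-1}\cdots\eth_{r_t}^{-1}$ in $\Phi_Z(E^\flat)$ is zero if
$\beta'\ne\beta$. If $\beta'=\beta$, it equals
$c\,\Upsilon(E)(x_{r_1},\dots,x_{r_t})$, with $c\in\C(w)^\times$ independent of
$E$.
\end{lem}

\begin{proof}
This shift arises only from the products of $\chi_{r_1},\dots,\chi_{r_t}$ in some
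order. By \eqref{ex1}, such a product, divided by the corresponding factor
$\prod_{p<q}$ in the definition of $\Upsilon$, does not depend on the order.
\end{proof}

Until the end of this section, $i,j,m,d$ are as in \S\ref{ssec:serre}. We
abbreviate the degree $k\alpha_i+l\alpha_j$ to $(k,l)$, so that
$\Lambda_{k,0}=\C[x_1,\dots,x_k]^{S_k}$ and $\Lambda_{k,1}=\Lambda_{k,0}[y]$. Put
\[
E_{k,0}=e_i(1)^k,\qquad E_{k,1}=\ad(e_i(1))^ke_j(1).
\]
Let $J$ be the ideal generated by the homogeneous relations for $(i,i)$ and
$(i,j)$. Its graded pieces are $\Lambda$-submodules. We write $\equiv$ for
congruence modulo $J$. Part (2) of the next lemma is a form of the known duality
between Serre relations and the Feigin--Odesskii wheel conditions; see \cite{En}.

\begin{lem}\label{lem:homog}
\begin{enumerate}
\item If $l=0$, or if $l=1$ and $k\le m$, then
$\mc F_{k,l}\equiv\Lambda_{k,l}E_{k,l}$ and $\Upsilon(E_{k,l})\ne0$.
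\item If $F\in\Lambda_{m+1,1}$ and $F(y+\rho_0,\dots,y+\rho_m,y)=0$, then
$FE_{m+1,1}\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $e=e_i(1)$, $e'=e_j(1)$ and $A=\ad e_i(u-x)$. The homogeneous relations give
\[
A(e)\equiv-de^2,\qquad A(e')\equiv(u-y-\rho_m)\,ee'-(u-y-\rho_0)\,e'e .
\]
Since $A$ is a derivation,
\[
A(e^pe'e^q)\equiv(u-y-\rho_{m-p})\,e^{p+1}e'e^q-(u-y-\rho_q)\,e^pe'e^{q+1}.
\]
Now $A^k(e')=\prod_{s=1}^k(u-x_s)E_{k,1}$, so induction gives
\begin{equation}\label{key}
\prod_{s=1}^k(u-x_s)E_{k,1}\equiv\sum_{p+q=k}(-1)^q\binom kq
\prod_{s=0}^{q-1}(u-y-\rho_s)\prod_{s=m-p+1}^{m}(u-y-\rho_s)\;e^pe'e^q .
\end{equation}
For $k=m+1$ the right side is $\prod_{s=0}^m(u-y-\rho_s)E_{m+1,1}$. Thus each
elementary symmetric polynomial in the $x_s$ acts on $E_{m+1,1}$ as its value at
$(y+\rho_0,\dots,y+\rho_m)$. This proves (2).

Let $1\le k\le m$, and put $M=\Lambda_{k,1}E_{k,1}+J_{k,1}$. Substitute
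$u=y+\rho_q$ in \eqref{key}. The terms of index larger than $q$ vanish, and the
term of index $q$ has a nonzero constant coefficient. By induction on $q$, all
$e^pe'e^q$ with $p+q=k$ lie in $M$. Hence, by \eqref{key} for $k-1$,
\[
\prod_{s=1}^k(u-x_s)\cdot\Big(e_i\big(\tfrac1{u-x}\big)E_{k-1,1}\Big)
=e\cdot A^{k-1}(e')\in M[u].
\]
The product is invertible in $\Lambda_{k,1}((u^{-1}))$, so $e_i(f)E_{k-1,1}\in M$
for all $f$. The ring $\C[x_1]\otimes\Lambda_{k-1,1}$ is spanned over
$\Lambda_{k,1}$ by the powers of $x_1$. Therefore
$e_i(f)\cdot\Lambda_{k-1,1}E_{k-1,1}\subset M$, and likewise with $e_i(f)$ on the
right. Every word of degree $(k,1)$ begins or ends with $i$. Induction on $k$ now
gives $\mc F_{k,1}=M$.

For $l=0$, the space $\Lambda_{k,0}E_{k,0}$ is spanned by the symmetrized
products. Modulo $J$ and terms of smaller polynomial degree, the commutator
$[e_i(x^p),e_i(x^q)]$ depends only on $p+q$. It is antisymmetric, so it vanishes.
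Induction on the polynomial degree gives $\mc F_{k,0}\equiv\Lambda_{k,0}E_{k,0}$.

Finally, $\Upsilon(e^k)=k!$ and
$\Upsilon(e^ke')=k!\prod_s\frac{x_s-y+a_{ij}/2}{x_s-y}$. For $k\le m$ the latter
is a multiple of $\Upsilon(E_{k,1})$, which is therefore nonzero.
\end{proof}

On $\mc F_{k,l}$, the lift of $\partial_p$ is multiplication by the sum of the
$p$th powers of all $k+l$ variables. So $\Theta$ acts as multiplication by a
polynomial $\Theta_{k,l}\in\Lambda_{k,l}$. It is nonzero for $k+l>0$, since the
cube of each variable has coefficient $1-(m+2)^{-2}$.

By \eqref{bb}, the map $\flat$ sends $J_{k,l}$ into the span of the monomials with
one pair of letters $i,\tau i$ removed. At the point
$(y+\rho_0,\dots,y+\rho_m,y)$, the polynomial representing $\sy$ takes the value
$y$. Lemma~\ref{lem:homog}(2) therefore gives, for all $F\in\Lambda_{m+1,1}$,
\begin{equation}\label{reduce}
(FE_{m+1,1})^\flat\in F(\sy+\rho_0,\dots,\sy+\rho_m,\sy)\,D^{m+1}X+\mc L_n .
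\end{equation}
It also gives $\Theta E_{m+1,1}\in J$, and hence $\Theta D^{m+1}X\in\mc L_n$.

\subsection{The lower order terms}
Let $\mc H_n$ be the polynomial ring in the $H_i^{(r)}$ for $r\ge-n$, with $r$
even if $\tau i=i$.

\begin{lem}\label{lem:lower}
The map
\[
\bigoplus_{(k,l)\in\mc T}\mc H_n\otimes\Lambda_{k,l}\longrightarrow\mc L_n,
\qquad h\otimes F\mapsto h\,(FE_{k,l})^\flat ,
\]
is bijective. In particular, $\Theta$ is injective on $\mc L_n$.
\end{lem}

\begin{proof}
By \eqref{hb}, Cartan factors can be moved to the left without changing the type.
Surjectivity then follows from Lemma~\ref{lem:homog}(1) by induction on $k$. The
last assertion follows from the first, because $\Theta$ acts on each summand by
$\Theta_{k,l}\ne0$. For injectivity there are two cases.

\emph{The case $\tau i=i$.} Take a nonzero element of the kernel, and let
$\sum_\alpha h_\alpha\otimes F_\alpha$ be its nonzero component with the largest
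$k$. Apply Proposition~\ref{prop:quad} with $\Bbbk=\C$, with $|R_i|$ large, and
with just one further pair of indices, of colours $j,\tau j$. Take all
polynomials except $Z_i$ equal to $1$, and $Z_i\neq0$ arbitrary subject to
$\deg h_i\le n$. Choose $s\in R_j$ and distinct positive $r_1,\dots,r_k\in R_i$.
Lemmas~\ref{lem:top} and~\ref{lem:homog}(1) give
\[
\sum_\alpha\Phi_Z(h_\alpha)\,F_\alpha(x_{r_1},\dots,x_{r_k},x_s)=0 .
\]
Every even polynomial has the form $Z_i(u)Z_i(-u)$, and the permitted degree grows
with $|R_i|$. So for any numerical value of $w$, the finitely many $H_i^{(r)}$
occurring in the $h_\alpha$ take a Zariski dense set of values as $Z_i$ varies.
Hence $\sum h_\alpha\otimes F_\alpha=0$, a contradiction.

\emph{The case $\tau i=j$.} Put $a=a_{ij}$, and let $\mathsf h(u)$ be the series
$H_i(u)$ with coefficients in $\mc H_n$. Set
\[
\pi(u,x)=\frac{(u-x+d)(u+x-a/2)}{(u-x-d)(u+x+a/2)} .
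\]
Define $\mc H_n$-linear operators on
$\bigoplus_{k\ge0}\mc H_n\otimes\Lambda_{k,0}$ by
\begin{align*}
(H_i(u)\varphi)(x_1,\dots,x_k)&=\mathsf h(u)\prod_p\pi(u,x_p)\;
\varphi(x_1,\dots,x_k),\\
(b_i(f)\varphi)(x_1,\dots,x_k)&=\sum_pf(x_p)\prod_{q\ne p}
\frac{x_p-x_q+d}{x_p-x_q}\;\varphi(x_1,\dots,\widehat{x_p},\dots,x_k),\\
(b_j(g)\varphi)(x_1,\dots,x_k)&=\Res\frac{2u\,g(-u)\mathsf h(u)}{2u+a/2}
\prod_p\frac{(u-x_p)\pi(u,x_p)}{u-x_p+d}\;\varphi(x_1,\dots,x_k,u).
\end{align*}
The fractions in \eqref{hb} for $(i,i)$ and $(i,j)$ are $\pi(u,x)^{-1}$ and
$\pi(u,-x)$, so \eqref{hb} holds. Relation \eqref{bb} for $(i,i)$ holds because
$b_i$ acts by shuffle multiplication.

Consider \eqref{bb} for $(i,j)$. The terms in which $f$ is evaluated at some $x_p$
cancel, because
\[
(x_p+u+\tfrac a2)\,\frac{(u-x_p)\pi(u,x_p)}{u-x_p+d}\,\frac{x_p-u+d}{x_p-u}
=x_p+u-\tfrac a2 .
\]
The one remaining term, in which $f$ is evaluated at $u$, is
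$-2\Res uf(u)g(-u)H_i(u)\varphi$. So we have a $\mc P_n$-module.

The element $h(FE_{m,0})^\flat$ sends the vector $1$ to $m!\,\varrho(h\otimes F)$.
Here $\varrho$ is the $\Lambda_{m,0}$-algebra automorphism of
$\mc H_n\otimes\Lambda_{m,0}$ given by
$\mathsf h(u)\mapsto\mathsf h(u)\prod_p\pi(u,x_p)$. Injectivity follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:serre}}\label{ssec:exist}
Uniqueness follows from Lemma~\ref{lem:lower}. Put $Y=D^{m+1}X$.

The element $\Theta E_{m+1,1}\in J$ is a finite combination of multiples of
homogeneous relations. So $\Theta Y$ lies in the ideal generated by finitely many
$H_i^{(r)}$, from a list independent of $n$. Hence $\Theta Y=0$ in $\mc P_{n'}$
for all $n'\ll0$.

Now let $n$ be arbitrary. Choose $z\in\C$ such that no $\Theta_{k,l}$ with
$(k,l)\in\mc T$ is divisible by any $x_p-z$. This excludes finitely many values.
Let $g_i=(x-z)^{2M}$, let the other entries of $g$ be $1$, and put
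$n'=n-\deg g_i-\deg g_{\tau i}$. Take $M$ so large that $\Theta Y=0$ in
$\mc P_{n'}$. By \eqref{reduce}, $\sigma_gY\in\C[\sy]Y+\mc L_{n'}$, and so
\[
\sigma_g(\Theta Y)\in\Theta\,\mc L_{n'} .
\]
On the summand $(k,l)$ of Lemma~\ref{lem:lower}, $\sigma_g$ is the tensor product
of an isomorphism $\mc H_n\to\mc H_{n'}$ with multiplication by
$\prod_p(x_p-z)^{2M}$. This product is coprime to $\Theta_{k,l}$. Hence the
$(k,l)$-component of $\Theta Y\in\mc L_n$ is divisible by $\Theta_{k,l}$. Thus
$\Theta Y=\Theta L$ for some $L\in\mc L_n$, and $S_{ij}=Y-L$ is the required
element.

For general $g$, the two sides of \eqref{natural} differ by an element of
$\mc L_{n'}$, by \eqref{reduce}. Both are killed by $\Theta$, so they are equal.
This remains valid after extension of scalars. \qed

\subsection{Proof of Proposition \ref{prop:closed}}\label{ssec:closed}
As $\tau i=i$, we have $\partial_1=\partial'+y$ on $\mc P_n$, where the derivations
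$\partial'$ and $y$ act only on $b_i$ and only on $b_j$, respectively. The
operator $\Theta'=\partial'-(m+1)y$ commutes with $\Theta$, and is injective on
$\mc L_n$ by Lemma~\ref{lem:lower}. If $S\in D^{m+1}X+\mc L_n$ and $\Theta'S=0$,
then $\Theta'$ kills $\Theta S\in\mc L_n$, so $S=S_{ij}$. It therefore suffices to
show that $\Theta'$ kills the three stated elements.

Write $b_0=b_i(1)$, $b_1=b_i(x)$, $T=H_i^{(2)}$ and $P=[b_0,\,\cdot\,]_+$. The
relations give, for $k\in\{i,j\}$,
\begin{gather}
Db_1=T-db_0^2,\qquad[b_1,X]=(yD-\tfrac{md}2P)X,\qquad[b_0^2,X]=PDX,\label{r1}\\
[T,b_k(f)]=2a_{ik}\Res uH_i(u)\,b_k\Big(\frac{xf}{u^2-(x-a_{ik}/2)^2}\Big).
\label{r2}
\end{gather}
Since $[\partial',D]=\ad b_1$, we also have the formal identity
\begin{equation}\label{duh}
\partial'e^{tD}X=e^{tD}\Big[\int_0^te^{-sD}b_1\,ds,\;X\Big].
\end{equation}

(1) Here $H_i^{(0)}$ is central, and \eqref{r2} gives $D^2b_1=4\omega^2b_1$ and
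$[T,X]=2m\omega^2yX$. For any polynomial $q$, \eqref{duh} then yields
$\partial'q(D)X=q_1(D)[b_1,X]-q_2(D)[Db_1,X]$, where
\[
q_1(t)=\frac{q(t+2\omega)-q(t-2\omega)}{4\omega},\qquad
q_2(t)=\frac{q(t+2\omega)+q(t-2\omega)-2q(t)}{8\omega^2}
\]
are polynomials in $t$ and $\omega^2$. Take
$q=\prod_p(t-(m-2p)\omega)=(t^2-m^2\omega^2)q_0$. Then
$q(t\pm2\omega)/q(t)=(t\pm(m+2)\omega)/(t\mp m\omega)$, so $q_1=(m+1)tq_0$ and
$q_2=\frac12m(m+1)q_0$. By \eqref{r1} the terms with $P$ cancel, leaving
$\partial'q(D)X=(m+1)y\,q(D)X$.

(2) By \eqref{r1} and \eqref{duh}, $\Theta'D^2X=-[T,X]$. On the correction term
$\Theta'$ acts as $-2y$, which gives $[T,X]$ by \eqref{r2}.

(3) In the same way, $\Theta'D^3X=-2D[T,X]-[T,DX]$. Relation \eqref{bb} gives
\[
b_i(f)b_j(g)=\big\langle\tfrac{y-x+d}{2d}f(x)g(y)\big\rangle,\qquad
b_j(g)b_i(f)=\big\langle\tfrac{y-x-d}{2d}f(x)g(y)\big\rangle .
\]
Let $\Delta$ be the denominator in (3), and write
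$\{F\}=4d\Res uH_i(u)\langle F/\Delta\rangle$. Moving $H_i(u)$ to the left by
\eqref{hb}, we find
\[
D[T,X]=-\{y(u^2-d^2+x^2-2xy)\},\qquad[T,DX]=\{(x-y)(u^2-d^2+xy)\}.
\]
Hence $\Theta'D^3X=\{(3y-x)(u^2-d^2-xy)\}=-\Theta'\{u^2-d^2-xy\}$. \qed

\subsection{Completing the proof of Theorem \ref{thm:main}}\label{ssec:mainproof}
By Proposition~\ref{prop:quad}, it remains to compute
$\Phi_Z(\partial_1^sS_{ij})$.

\smallskip\noindent\emph{Step 1: $\Phi_Z(S_{ij})$ is free of shifts.} Put
\[
\Omega_1=\sum_{r>0}\frac{w_r^2}{2d_{i_r}},\qquad
\Omega_3=\sum_{r>0}\Big(\frac{w_r^4}{4d_{i_r}}-\frac{d_{i_r}w_r^2}8\Big).
\]
For $p=1,3$ we have $[\Omega_p,\chi_r]=x_r^p\chi_r$ for all $r\in R$, and
$[\Omega_p,\kappa_i]=0$. Thus $\Phi_Z\circ\partial_p=\ad\Omega_p\circ\Phi_Z$.

The operator $\ad\Omega_p$ multiplies the coefficient of
$\prod_{r>0}\eth_r^{-n_r}$ by a polynomial whose part of top degree is
$\sum n_rw_r^p$. So $\Theta$ multiplies it by a polynomial with cubic part
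\[
\sum_rn_rw_r^3-\frac1{(m+2)^2}\Big(\sum_rn_rw_r\Big)^3 .
\]
This cubic vanishes only if all $n_r$ are zero, or if exactly one is nonzero and
it equals $\pm(m+2)$. The second case does not occur in $\Phi_Z(S_{ij})$. Indeed,
for $r\in R$ the shift $\eth_r^{-1}$ appears only in the image of $b_{i_r}$, and a
monomial of $S_{ij}$ has at most $m+1$ letters of one colour.

Since $\Theta S_{ij}=0$, all nontrivial shifts have coefficient zero in
$\Phi_Z(S_{ij})$. Hence $\Phi_Z(\partial_1^sS_{ij})=0$ for $s>0$.

\smallskip\noindent\emph{Step 2: $i$ or $j$ is not fixed by $\tau$.} For
$k\in\I_1$, give $\prod_{r>0}\eth_r^{-n_r}$ the degree $\sum_{r\in R_k}n_r$. The
images of $b_k$ and $b_{\tau k}$ have degrees $1$ and $-1$, and those of the other
generators have degree $0$.

If $i\notin\I_0$, take $k\in\{i,\tau i\}$. Then $\Phi_Z(S_{ij})$ is homogeneous of
degree $\pm m$ or $\pm(m+1)$. If $i\in\I_0$ and $j\notin\I_0$, take
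$k\in\{j,\tau j\}$, and the degree is $\pm1$. In both cases $\Phi_Z(S_{ij})=0$ by
Step~1.

\smallskip\noindent\emph{Step 3: $i,j\in\I_0$.} Let $\one=(1,\dots,1)$. The
formulas show that $\Phi_Z=\Phi_\one\circ\sigma_Z$. By \eqref{natural}, and Step~1
for $\Phi_\one$,
\[
\Phi_Z(S_{ij})=Z_j(0)\prod_{p=0}^mZ_i(\rho_p)\cdot\Phi_\one(S_{ij}),
\qquad\Phi_\one(S_{ij})\in\C(w)\otimes\mc C .
\]
The scalar factor is the left side of \eqref{wheel}, so \eqref{wheel} is
sufficient. For necessity we must show that $\Phi_\one(S_{ij})\neq0$.

\smallskip\noindent\emph{Step 4: nonvanishing.} Take $Z=\one$. Let $\mc A'$ be the
algebra generated by $\C(w)$, $\mc C$ and the $\eth_r$ with $r\in R_i$. The field
$\mathbb F=\C(w_s\mid s\notin R_i)$ is central in it. Define
$\phi:\mc P_n\to\mc A'$ to agree with $\Phi_\one$ on $H_i$ and $b_i$, and by
$b_j(f)\mapsto f(0)\kappa_j$. The proof of Proposition~\ref{prop:quad} shows that
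$\phi$ is a homomorphism. Each monomial of $S_{ij}$ contains exactly one $b_j$, so
$\phi(S_{ij})$ and $\Phi_\one(S_{ij})$ have the same shift-free part.

Put $g_i(x)=\prod_{s>0,\,s\notin R_i}\Pi_{i_s,i}(x-w_s)\in\mathbb F[x]$ and
$g_j=1$. Replace $\chi_r$, $\kappa_i$ and $h_i$ by
\[
\chi_r^\circ=g_i(x_r)^{-1}\chi_r,\qquad\kappa_i^\circ=g_i(0)^{-1}\kappa_i,\qquad
h_i^\circ=\frac{h_i(u)}{g_i(u)g_i(-u)}=\pm u^{-2}\prod_{r\in R_i}\Pi_{ii}(u-w_r).
\]
The identities of Lemma~\ref{lem:chi} persist and no new poles appear. As
$\deg h_i^\circ\le-2$, we obtain a homomorphism $\phi^\circ:\mc P_{-2}\to\mc A'$
with $\phi=\phi^\circ\circ\sigma_g$. It satisfies
$\phi^\circ\circ\partial_1=\ad\Omega_1\circ\phi^\circ$. By \eqref{natural}, the
shift-free parts of $\phi(S_{ij})$ and $\phi^\circ(S_{ij})$ therefore differ by
the nonzero factor $\prod_pg_i(\rho_p)$. By Proposition~\ref{prop:closed}(1),
\[
\phi^\circ(S_{ij})=\ad\Big(\kappa_i^\circ+\sum_{r\in R_i}\chi_r^\circ\Big)^{m+1}
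\kappa_j .
\]

Filter $\mc A'$ by the degree in the $w_r$ with $r\in R_i$. For $r>0$, give
$\eth_r$ the degree for which $\deg\chi_r^\circ=-|R_i|$. By \eqref{con},
$\chi_{-r}^\circ$ and $\kappa_i^\circ$ then have degree $-|R_i|$ as well. In the
associated graded algebra the shifts commute with functions, so the symbols of
the $\chi_r^\circ$ are central. Hence $\phi^\circ(S_{ij})$ has the same symbol as
$(2\kappa_i^\circ)^{m+1}\kappa_j$. This symbol is nonzero and free of shifts, so
$\Phi_\one(S_{ij})\neq0$. \qed

\section{PBW bases and identification of the definitions}\label{sec:pbw}

In this section $\g$ is finite-dimensional.

\subsection{The positive half of the Yangian}
Let $Y^+$ be the quotient of $\mc F$ by the homogeneous relations and by
Drinfeld's Serre relations. The latter span the spaces
$\Lambda_{m+1,1}E_{m+1,1}$, for $c_{ij}=-m<0$. We use the following standard facts
about the Yangian $Y(\g)$; see \cite{Le,GRW}.
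\begin{itemize}
\item The map $e_i(x^r)\mapsto x^+_{i,r}$ embeds $Y^+$ in $Y(\g)$. Ordered
monomials in the root vectors, formed like the $B_\beta^{(s)}$, are a basis of
$Y^+$.
\item Multiplication $Y^+\otimes Y^0\to Y(\g)$ is injective, where $Y^0$ is
generated by the coefficients of the Cartan series $\xi_i(u)$.
\item The adjoint action of $\g$ on $Y(\g)$ is locally finite.
\end{itemize}
By Lemma~\ref{lem:homog}(2) we have $\Upsilon(E_{m+1,1})=0$, so $\Upsilon$ is
defined on $Y^+$. The next lemma is known (cf.\ \cite{En} and
\cite[Appendix B]{FT}); we include the short proof.

\begin{lem}\label{lem:inj}
The map $\Upsilon$ is injective on each $Y^+_\beta$.
\end{lem}

\begin{proof}
Let $0\neq E\in Y^+_\beta$ lie in the kernel, with $\beta$ of minimal height
$t\ge1$. In $Y(\g)$ we have
\[
[e_j(f),x^-_{i,0}]=\delta_{ij}\Res f(u)\xi_i(u),\qquad
\xi_i(u)e_j(f)=e_j\Big(\frac{u-x+a_{ij}/2}{u-x-a_{ij}/2}f\Big)\xi_i(u).
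\]
So $[E,x^-_{i,0}]$ is zero if $\alpha_i$ does not occur in $\beta$. Otherwise it
lies in $Y^+_{\beta-\alpha_i}\otimes Y^0$, and its image under $\Upsilon\otimes1$
is
\[
\Res\ \Upsilon(E)(x_1,\dots,x_{t-1},u)\prod_{p<t}
\frac{x_p-u}{x_p-u+a_{k_p,i}/2}\otimes\xi_i(u)=0 .
\]
Here $u$ has colour $i$ and $x_p$ has colour $k_p$. By minimality, $E$ commutes
with every $x^-_{i,0}$. It is thus a lowest weight vector of a finite-dimensional
$\g$-module. So $\beta$ is antidominant and $(\beta,\beta)\le0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:pbw} and \ref{thm:faithful}}
\label{ssec:pbwproof}
Filter $\Yt_\mu$ by the number of factors $b_i(f)$. By \eqref{bb}, \eqref{bb0},
\eqref{reduce} and Definition~\ref{def:Y}, the relations of $Y^+$ hold in
$\gr\Yt_\mu$. Together with \eqref{hb}, this gives a surjection
\begin{equation}\label{gr}
\mc H^\mu\otimes Y^+\longrightarrow\gr\Yt_\mu,\qquad h\otimes E\mapsto hE^\flat .
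\end{equation}
Choose homogeneous $E_\alpha\in\mc F$ that project to a basis of $Y^+$. Every
element of $\Yt_\mu$ is a finite sum $\sum h_\alpha E_\alpha^\flat$ with
$h_\alpha\in\mc H^\mu$.

Suppose that not all $h_\alpha$ vanish. Let $\beta$ have maximal height among the
degrees of the $E_\alpha$ with $h_\alpha\ne0$. Take $\la=\mu+4M\rho^\vee$ with $M$
large, where $2\rho^\vee$ is the sum of the positive coroots. Then all $\bv_i$ are
even, and all $\bv_i$ and $\la_i$ are large. Suppose that $\Phi_\mu^\la$ kills our
sum, and choose $r_1,\dots,r_t$ for $\beta$ as in Lemma~\ref{lem:top}. For every
numerical value of the $z_{i,s}$ we get
\[
\sum_{\deg E_\alpha=\beta}\Phi_\mu^\la(h_\alpha)\,
\Upsilon(E_\alpha)(x_{r_1},\dots,x_{r_t})=0 .
\]
Fix a generic numerical value of $w$. For $i\in\iI$, the series $h_i(u)$ is a
fixed series times an arbitrary monic polynomial of large degree, which is even if
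$i\in\I_0$. So the finitely many generators of $\mc H^\mu$ occurring in the
$h_\alpha$ take arbitrary values. It follows that
$\sum_{\deg E_\alpha=\beta}h_\alpha\otimes\Upsilon(E_\alpha)=0$, contradicting
Lemma~\ref{lem:inj}.

This proves Theorem~\ref{thm:faithful} and shows that \eqref{gr} is bijective.
Taking the $E_\alpha$ to be ordered monomials in root vectors gives the basis in
Theorem~\ref{thm:pbw}.

Under \eqref{gr}, a shift homomorphism acts by an isomorphism on the first factor.
On $Y^+_\beta$ it acts as multiplication by a nonzero element of $\Lambda_\beta$,
which is injective by Lemma~\ref{lem:inj}. Hence the shift homomorphism is
injective. \qed

\subsection{Comparison with earlier definitions}

\begin{prop}\label{prop:ident}
\begin{enumerate}
\item For $\tau=\mathrm{id}$, the algebra $\Yt_0$ is the twisted Yangian presented
with finite type Serre relations in \cite{LWZ} and \cite[\S2.3]{Lu}.
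\item In quasi-split type ADE, $\Yt_\mu$ is the shifted iYangian of
\cite[Definition~2.2]{LWW}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) That presentation consists of \eqref{hh}--\eqref{bb}, $H_i^{(0)}=1$, and the
vanishing of
\[
DX,\qquad(D^2+d_i)X,\qquad D(D^2+4d_i)X,\qquad(D^2+d_i)(D^2+9d_i)X
\]
for $c_{ij}=0,-1,-2,-3$, respectively. The last three are the elements $S_{ij}$,
by Proposition~\ref{prop:closed}(1). We have
$[H_k^{(2)},b_l(f)]=2a_{kl}b_l(xf)$, and $(a_{kl})$ is invertible. So for each $k$
the derivation $b_l(f)\mapsto\delta_{kl}b_l(xf)$ is inner. Applying these
derivations gives \eqref{bb0} and $\partial_1^sS_{ij}=0$.

(2) The algebra $\mc Y'$ of \cite{LWW} is a quotient of $\mc Q_\mu$ in which
$H_i^{(-\mu_i)}=1$. Write $\log(u^{-\mu_i}H_i(u))=\sum_rK_{i,r}u^{-r}$. By
\eqref{hb},
\begin{align*}
[K_{i,2},b_j(f)]&=(a_{ij}+a_{\tau i,j})\,b_j(xf),\\
[K_{i,4},b_j(f)]&=(a_{ij}+a_{\tau i,j})\,b_j(x^3f)
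+\tfrac14(a_{ij}^3+a_{\tau i,j}^3)\,b_j(xf).
\end{align*}
The vectors $(a_{ij}+a_{\tau i,j})_j$ span the $\tau$-invariant vectors in
$\C^\I$. So $\partial_1$ and $\partial_3$ descend to inner derivations of
$\mc Y'$.

The PBW theorem \cite[Theorem A]{LWW} says that the map \eqref{gr} for $\mc Y'$ is
bijective. (By \eqref{hb} it does not matter on which side the Cartan factors are
written.) By Lemma~\ref{lem:homog}(1), the image of $\mc L_{\mu_i}$ in $\mc Y'$ is
then the direct sum of Lemma~\ref{lem:lower} with $H_i^{(-\mu_i)}$ set to $1$.
Hence $\Theta$ is injective on this image.

The Serre relations of \cite{LWW} with all superscripts equal to $1$ put
$D^{m+1}X$, and hence $S_{ij}$, in this image. As $\Theta S_{ij}=0$, we get
$S_{ij}=0$ in $\mc Y'$. This gives a surjection $\Yt_\mu\to\mc Y'$ which matches
the PBW bases, and so is an isomorphism.
\end{proof}

\end{document}
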